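# The spectral shift operator without dilations or determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesztesy, Makarov and Naboko represented the logarithm of an invertible operator-valued Herglotz function by a density $0\le\Xi\le I$, the spectral shift operator, and derived Krein's trace formula from it. We give a short proof of these results in full generality, including the trace-norm boundary values and the two spectral averaging formulas. The proof rests on two elementary derivatives, those of $\log(T+t)$ and $\log(I+sF)$, and on Fatou's theorem for scalar harmonic functions.

## 1. The results

Hilbert spaces are complex and separable. "Invertible" means boundedly invertible, and $\|\cdot\|_1$ is the trace norm. Operator integrals are taken in the weak sense.

A bounded operator $T$ is *dissipative* if $\operatorname{Im}T=(T-T^*)/2i\ge0$. Its spectrum then lies in the closed upper half-plane. A *Herglotz function* is a holomorphic function on the open upper half-plane $\mathbb C_+$ whose values are dissipative operators. The Poisson kernel is
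$$P_z(\lambda)=\frac1\pi\operatorname{Im}\frac1{\lambda-z},\qquad z\in\mathbb C_+,\ \lambda\in\mathbb R .$$

Let $\log$ be the branch with $-\pi/2<\arg w<3\pi/2$. For an invertible dissipative $T$, define $\log T$ by the holomorphic functional calculus. This is the logarithm used in [GMN], as one sees by inserting the locally uniformly convergent formula $\log w=-i\int_0^\infty[(w+it)^{-1}-(1+it)^{-1}]\,dt$ into the Cauchy integral.

The main result of [GMN] has two parts: the existence of the spectral shift operator, and its relation to Krein's function. We use the numbering of the arXiv version.

**Theorem 1** ([GMN, Theorem 2.10], with boundary values). *Let $M$ be a Herglotz function such that $M(z_0)$ is invertible for some $z_0\in\mathbb C_+$. Then $M(z)$ is invertible for all $z\in\mathbb C_+$, and*
$$\log M(z)=C+\int_{\mathbb R}\Xi(\lambda)\Big(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big)d\lambda . \tag{1}$$
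*Here $C$ is bounded and self-adjoint, and $\Xi$ is weakly measurable, unique almost everywhere, and satisfies $0\le\Xi(\lambda)\le I$.*

*If $\operatorname{Im}\log M(z)$ is trace class for one $z$, it is trace class for all $z$. In that case $\Xi(\lambda)$ is trace class for a.e. $\lambda$,*
$$\int_{\mathbb R}\frac{\operatorname{tr}\Xi(\lambda)}{1+\lambda^2}\,d\lambda<\infty,\qquad \operatorname{tr}\operatorname{Im}\log M(z)=\pi\int_{\mathbb R}P_z(\lambda)\operatorname{tr}\Xi(\lambda)\,d\lambda, \tag{2}$$
*and for a.e. $x\in\mathbb R$,*
$$\big\|\pi^{-1}\operatorname{Im}\log M(z)-\Xi(x)\big\|_1\to0\quad\text{as } z\to x \text{ nontangentially}. \tag{3}$$

Now let $H_0$ be self-adjoint, possibly unbounded. Let $K$ be Hilbert–Schmidt, let $J=J^*=J^{-1}$, and put $H=H_0+KJK^*$. Every self-adjoint trace class perturbation has this form. Let $K_\pm$ be the restriction of $K$ to $\mathcal H_\pm=\ker(J\mp I)$, and put
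$$H_+=H_0+K_+K_+^*=H+K_-K_-^*,$$
$$\Phi_+(z)=I+K_+^*(H_0-z)^{-1}K_+,\qquad \widetilde\Phi_-(z)=I-K_-^*(H_+-z)^{-1}K_- .$$

We shall see that for nonreal $z$ the spectra of these two operators meet $\mathbb R$ at most in the point $1$. Their principal logarithms, written $\operatorname{Log}$, are therefore defined. They agree with the logarithms of [GMN], which are $\log S$ when $\operatorname{Im}S\ge0$ and $(\log S^*)^*$ when $\operatorname{Im}S\le0$.

**Theorem 2** ([GMN, (1.1), Lemma 3.6, Theorem 3.7]). *There are weakly measurable families of trace class operators $0\le\Xi_\pm(\lambda)\le I$ on $\mathcal H_\pm$, with $\int\operatorname{tr}\Xi_\pm\,d\lambda=\operatorname{tr}K_\pm^*K_\pm<\infty$, such that for $z\notin\mathbb R$*
$$\operatorname{Log}\Phi_+(z)=\int_{\mathbb R}\frac{\Xi_+(\lambda)}{\lambda-z}\,d\lambda,\qquad \operatorname{Log}\widetilde\Phi_-(z)=-\int_{\mathbb R}\frac{\Xi_-(\lambda)}{\lambda-z}\,d\lambda. \tag{4}$$
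*Almost everywhere, $\Xi_+$ and $\Xi_-$ are the nontangential trace-norm limits from $\mathbb C_+$ of $\pi^{-1}\operatorname{Im}\operatorname{Log}\Phi_+$ and $-\pi^{-1}\operatorname{Im}\operatorname{Log}\widetilde\Phi_-$. The integrable function*
$$\xi=\operatorname{tr}\Xi_+-\operatorname{tr}\Xi_-$$
*satisfies Krein's trace formula*
$$\operatorname{tr}\big((H-z)^{-1}-(H_0-z)^{-1}\big)=-\int_{\mathbb R}\frac{\xi(\lambda)}{(\lambda-z)^2}\,d\lambda,\qquad z\notin\sigma(H_0)\cup\sigma(H). \tag{5}$$

For real $z$, the integral in (5) means its limit from $\mathbb C_+$. This is the ordinary integral whenever the latter converges. The convention is not stated in [GMN], but it is needed; see the end of Section 4.

The same argument gives both averaging theorems of [GMN]. We write $E_A$ for the spectral measure of $A$.

**Theorem 3** ([GMN, Theorems 4.5 and 4.3]). *Let $\Delta\subset\mathbb R$ be a Borel set.*

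(a) *If $J=I$, then $\displaystyle\int_0^1K^*E_{H_0+sKK^*}(\Delta)K\,ds=\int_\Delta\Xi_+(\lambda)\,d\lambda$.*

(b) *Let $V(s)$, $a\le s\le b$, be self-adjoint trace class operators, continuously differentiable in trace norm. Put $H(s)=H_0+V(s)$, and let $\xi_s$ be the function $\xi$ of the pair $(H_0,H(s))$. Then*
$$\int_a^b\operatorname{tr}\big(V'(s)E_{H(s)}(\Delta)\big)\,ds=\int_\Delta(\xi_b-\xi_a)\,d\lambda .$$

## 2. Earlier proofs, and what is new

**Earlier proofs.** The scalar representation (1) was studied by Aronszajn and Donoghue [AD]. Carey [C] obtained it for $I+K^*(H_0-z)^{-1}K$, using Naimark's dilation theorem. The general statements are due to [GMN]. The later accounts that I know, [GM], [MN, Appendix C] and [BGN, Section 3], quote or build on that proof.

The scalar formula (5) is Krein's [Kr], and it has several other proofs. The standard one treats rank-one perturbations and then sums them [S2, §11.4]. Potapov, Sukochev and Zanin [PSZ] use a sequence of approximations, following Voiculescu. Birman and Solomyak [BS] average over the coupling constant, which yields a measure but does not show that it is absolutely continuous. Malamud, Neidhardt and Peller [MNP] close that gap by passing to contractions and their dilations. None of these proofs constructs $\Xi$.

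**What is new.** The contribution is the proof. Each substantial ingredient of [GMN] is replaced by a few lines.

| Step | In [GMN] | Here |
|---|---|---|
| $0\le\operatorname{Im}\log T\le\pi I$ | Sz.-Nagy's dilation; absolute continuity of the dilation of a completely nonunitary contraction | The sign of one derivative |
| Representation (1) | Operator Nevanlinna representation via Naimark's dilation; removal of the linear term and the singular part | Scalar Fatou theorem |
| Invertibility of $M(z)$ | A separate argument with Naimark's dilation | A consequence of (1) |
| Trace-norm limits | The de Branges–Birman–Entina–Naboko theorem | Scalar Fatou theorem |
| Trace formula | The derivative of $\operatorname{tr}\log$, via finite-rank approximation | Identity (8) below |
| Averaging | Further arguments, including a reduction to positive perturbations | Part (a) arises in proving Theorem 2; part (b) is one computation |

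**Borrowed ideas.** The inequality in Lemma 4 is part of [GMN, Lemma 2.7], and it is a numerical range mapping statement of the kind studied by Kato [Ka]. The integrated form of our proof of it, $-\int_{\mathbb R}\operatorname{Im}(T+t)^{-1}dt=\pi I$, is familiar in spectral averaging. Compare the Combes–Hislop estimate [CH] and the residue computation for matrices in [LT, Section 4].

Identity (8) appears in the last proof of [GMN], after the trace formula has been established. Here it is the starting point, in the spirit of [BS]. The deduction of Theorem 3(b) is in the spirit of Simon [S1]. The argument for (3) is the standard device for Lebesgue points of vector-valued functions. Another proof of the invertibility assertion, by Harnack's inequality, is in [DHM].

**Tools.** We use the spectral theorem and elementary properties of the trace. We also use the holomorphic functional calculus: $\log T$ depends holomorphically on $T$, and scalar identities, including differentiation in a parameter, carry over to functions of one operator. The only other inputs are two classical scalar facts [Ga, Chapter I, §§3 and 5].

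**(F)** Every bounded harmonic function on $\mathbb C_+$ equals $\int P_zf\,d\lambda$ for some $f\in L^\infty(\mathbb R)$. Whenever $\int|f|(1+\lambda^2)^{-1}d\lambda<\infty$, the function $\int P_zf\,d\lambda$ has nontangential limit $f(x)$ at a.e. $x$.

**(U)** A real measure $\mu$ with $\int(1+\lambda^2)^{-1}d|\mu|<\infty$ is determined by the function $z\mapsto\int P_z\,d\mu$.

## 3. Proof of Theorem 1

**Lemma 4.** *If $T$ is dissipative and invertible, then $0\le\operatorname{Im}\log T\le\pi I$.*

*Proof.* Since $\log(T+i\varepsilon)\to\log T$ as $\varepsilon\downarrow0$, we may assume $\operatorname{Im}T\ge\varepsilon I$ for some $\varepsilon>0$. Then $R=(T+t)^{-1}$ exists for every real $t$. The function $\theta(t)=\operatorname{Im}\log(T+t)$ satisfies
$$\theta'(t)=\operatorname{Im}R=-R^*(\operatorname{Im}T)R\le0 .$$
Since $\log|t|$ is real, as $t\to\pm\infty$ we have
$$\theta(t)=\operatorname{Im}\log\big(T/|t|\pm I\big)\longrightarrow\operatorname{Im}\log(\pm I).$$
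Thus $\theta$ decreases from $\pi I$ to $0$, and so $0\le\theta(0)\le\pi I$. ∎

**Step 1: the representation.** Suppose first that $M(z)$ is invertible for every $z\in\mathbb C_+$. Then $U(z)=\pi^{-1}\operatorname{Im}\log M(z)$ is harmonic, and $0\le U\le I$ by Lemma 4.

Fix an orthonormal basis. By (F), for $\lambda$ outside a single null set, all the matrix entries of $U(\lambda+i/n)$ converge as $n\to\infty$. Since $0\le U\le I$, the weak limit $\Xi(\lambda)$ exists and satisfies $0\le\Xi(\lambda)\le I$. Put $\Xi=0$ on the null set. Then $\Xi$ is weakly measurable, and (F), applied to each entry, gives
$$U(z)=\int_{\mathbb R}P_z(\lambda)\,\Xi(\lambda)\,d\lambda. \tag{6}$$

The kernel in (1) is $O(\lambda^{-2})$ at infinity, locally uniformly in $z$. So the integral in (1) is holomorphic, and by (6) it has the same imaginary part as $\log M$. The difference is holomorphic with self-adjoint values. Its quadratic forms are real-valued holomorphic functions, so it is a constant $C=C^*$. This proves (1). Conversely, (1) implies (6), which determines $\Xi$ almost everywhere by (F).

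**Step 2: invertibility.** Now assume only that $M(z_0)$ is invertible. Step 1 applies to $M_\varepsilon=M+i\varepsilon I$ for each $\varepsilon>0$. Subtracting (1) at $z_0$ from (1) at $z$ gives
$$\|\log M_\varepsilon(z)-\log M_\varepsilon(z_0)\|\le\int_{\mathbb R}\Big|\frac1{\lambda-z}-\frac1{\lambda-z_0}\Big|\,d\lambda .$$
The right side is finite and independent of $\varepsilon$, and $\log M_\varepsilon(z_0)\to\log M(z_0)$. Hence $M_\varepsilon(z)^{-1}=\exp(-\log M_\varepsilon(z))$ stays bounded as $\varepsilon\downarrow0$. For small $\varepsilon$, both factors in
$$M(z)=M_\varepsilon(z)\big(I-i\varepsilon M_\varepsilon(z)^{-1}\big)$$
are therefore invertible. So Step 1 applies to $M$ itself.

**Step 3: traces.** Summing the nonnegative diagonal entries in (6) gives
$$\operatorname{tr}U(z)=\int P_z\operatorname{tr}\Xi\,d\lambda\quad\text{in }[0,\infty].$$
For fixed $z$, the kernel $P_z(\lambda)$ lies between two positive multiples of $(1+\lambda^2)^{-1}$. This proves all the trace class assertions except (3).

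To prove (3), let $X$ range over a countable dense subset of the trace class. By (6) and $\int P_z\,d\lambda=1$,
$$\|U(z)-X\|_1\le\int P_z(\lambda)\,\|\Xi(\lambda)-X\|_1\,d\lambda .$$
(This inequality and the measurability of the integrand are clear for the finite principal submatrices, whose trace norms increase to the full trace norms.) Apply (F) to the countably many scalar functions $\|\Xi(\cdot)-X\|_1$. For a.e. $x$ and every $X$ we obtain, with $z\to x$ nontangentially,
$$\limsup_{z\to x}\|U(z)-\Xi(x)\|_1\le2\,\|\Xi(x)-X\|_1 .$$
The infimum of the right side over $X$ is zero. ∎

## 4. Proof of Theorems 2 and 3

**A positive perturbation.** Let $A$ be self-adjoint in $\mathcal H$, and let $G$ be a Hilbert–Schmidt operator from some Hilbert space into $\mathcal H$. For $s\in\mathbb R$ and $z\in\mathbb C_+$ put
$$A_s=A+sGG^*,\qquad R_s=(A_s-z)^{-1},\qquad F_s=G^*R_sG,\qquad \Phi(z)=I+F_0 .$$
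Since $\operatorname{Im}R_0\ge0$, the function $\Phi$ is Herglotz. The resolvent identity gives $F_0-F_s=sF_0F_s=sF_sF_0$, and hence
$$(I+sF_0)^{-1}=I-sF_s,\qquad F_0(I+sF_0)^{-1}=F_s. \tag{7}$$

The first identity holds for all real $s$, so $F_0$ has no nonzero real spectrum. Thus $\sigma(\Phi(z))\subset\mathbb C_+\cup\{1\}$. In particular $\log\Phi=\operatorname{Log}\Phi$, and Theorem 1 applies to $\Phi$. Let $\Xi$ be the resulting density.

The second identity says that $\frac d{ds}\log(I+sF_0)=F_s$ for $0\le s\le1$. Therefore
$$\log\Phi(z)=\int_0^1G^*(A_s-z)^{-1}G\,ds. \tag{8}$$
By the spectral theorem, the right side equals $\int(\lambda-z)^{-1}d\Omega(\lambda)$, where
$$\Omega(\Delta)=\int_0^1G^*E_{A_s}(\Delta)G\,ds .$$
(The integrand is weakly measurable. Indeed, continuity of the resolvents makes $s\mapsto f(A_s)$ continuous for $f\in C_0(\mathbb R)$, and measurability passes to bounded Borel $f$ by the monotone class theorem.)

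Compare the imaginary part of (8) with (6), and apply (U) to quadratic forms. This gives $d\Omega=\Xi\,d\lambda$. Consequently
$$\int_\Delta\Xi\,d\lambda=\int_0^1G^*E_{A_s}(\Delta)G\,ds,\qquad \log\Phi(z)=\int_{\mathbb R}\frac{\Xi(\lambda)}{\lambda-z}\,d\lambda. \tag{9}$$
Taking $\Delta=\mathbb R$ gives $\int\Xi\,d\lambda=G^*G$, and so $\int\operatorname{tr}\Xi\,d\lambda=\operatorname{tr}G^*G<\infty$. By Step 3, the trace class conclusions of Theorem 1 hold for $\Phi$, including (3).

Finally, differentiate the expressions (8) and (9) for $\log\Phi$ with respect to $z$, and take traces. Both integrands have integrable trace norm, so the trace passes under the integrals:
$$\int_{\mathbb R}\frac{\operatorname{tr}\Xi(\lambda)}{(\lambda-z)^2}\,d\lambda=\int_0^1\operatorname{tr}(G^*R_s^2G)\,ds=\int_0^1\operatorname{tr}(R_sGG^*R_s)\,ds=\operatorname{tr}(R_0-R_1). \tag{10}$$
The last equality holds because $dR_s/ds=-R_sGG^*R_s$ in trace norm, by the resolvent identity.

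**Proof of Theorem 2 for nonreal $z$.** Apply the preceding argument to $(A,G)=(H_0,K_+)$ and to $(A,G)=(H,K_-)$. Call the densities $\Xi_+$ and $\Xi_-$, and set them equal to zero on the null sets where they are not trace class. In both cases $A_1=H_+$.

In the first case $\Phi=\Phi_+$. In the second, (7) with $s=1$ gives $\Phi^{-1}=\widetilde\Phi_-$, so $\operatorname{Log}\widetilde\Phi_-=-\operatorname{Log}\Phi$. Thus (9) gives (4), and (3) gives the boundary values. Subtracting the two instances of (10) cancels the resolvent of $H_+$ and gives (5). This covers $z\in\mathbb C_+$, and taking adjoints covers the lower half-plane. ∎

**Proof of Theorem 3.** Part (a) is the first formula in (9).

In (b), the left side defines a real measure $\nu(\Delta)$ of total variation at most $\int_a^b\|V'(s)\|_1\,ds$. Measurability in $s$ follows as for $\Omega$. Put $R(s)=(H(s)-z)^{-1}$, so that $R'=-RV'R$ in trace norm. By (5),
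$$\int_{\mathbb R}\frac{d\nu(\lambda)}{(\lambda-z)^2}=\int_a^b\operatorname{tr}\big(V'(s)R(s)^2\big)\,ds=\operatorname{tr}\big(R(a)-R(b)\big)=\int_{\mathbb R}\frac{\xi_b(\lambda)-\xi_a(\lambda)}{(\lambda-z)^2}\,d\lambda .$$
So the Cauchy transforms of the finite real measures $\nu$ and $(\xi_b-\xi_a)\,d\lambda$ have the same derivative on $\mathbb C_+$. Both vanish at $i\infty$, so they are equal. By (U), the measures are equal. ∎

**Real $z$ in (5).** Let $x$ be real, and suppose that the disc $|z-x|<r$ misses both spectra. The left side of (5), call it $g(z)$, is holomorphic in this disc and real on its real diameter.

On $\mathbb C_+$, the function $h(z)=\int\xi(\lambda)(\lambda-z)^{-1}d\lambda$ satisfies $h'=-g$. It therefore continues holomorphically to the disc, with constant imaginary part on the diameter. By (F), $\xi$ equals a constant $c$ almost everywhere on the diameter.

Fix $0<\delta<r$. Integrate explicitly over $(x-\delta,x+\delta)$ in (5) and let $z\to x$ from $\mathbb C_+$. The result is
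$$g(x)=-\int_{|\lambda-x|>\delta}\frac{\xi(\lambda)}{(\lambda-x)^2}\,d\lambda+\frac{2c}{\delta}.$$
If $c=0$, this is (5) with an ordinary integral. If $c\ne0$, the ordinary integral diverges, and (5) holds with its limit from $\mathbb C_+$, which is the Hadamard finite part. The second case does occur: take $\mathcal H=\mathbb C$, $H_0=0$, $H=1$ and $x=1/2$, so that $\xi=\mathbf 1_{(0,1)}$. This completes the proof of Theorem 2. ∎
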